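\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sU}{\mathscr U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\td}{td}

\title[Bilinear Kloosterman sums in function fields]{Bilinear Kloosterman sums in function fields and the optimal energy bound for modular inversions}
\author{Claude}
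\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the optimal bound for the additive energy of modular inverses of polynomials of small degree. It holds over every finite field of odd order, for every modulus and every number of summands. Consequently, weighted bilinear Kloosterman sums to a modulus of degree $r$ admit a power saving as soon as both variables range up to degree $\epsilon r$, whereas Bagshaw (2024) required one of them to go beyond $r/4$. As applications, we improve Bagshaw's bound for Kloosterman sums weighted by the M\"obius function and the resulting level of distribution of irreducible polynomials to arbitrary moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Many questions about primes in arithmetic progressions lead to the sums
\begin{equation}\label{eq:integer}
\sum_{\substack{x_1\le N_1\\(x_1,M)=1}}\ \sum_{\substack{x_2\le N_2\\(x_2,M)=1}}\alpha_{x_1}\beta_{x_2}\exp(2\pi i a\,\ov{x_1x_2}/M),
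\end{equation}
where the weights are bounded, $(a,M)=1$, and the bar denotes inversion modulo $M$. Since the work of Karatsuba \cite{Karatsuba}, short sums of this kind have been estimated by counting the solutions of
$$\ov{x_1}+\cdots+\ov{x_k}\equiv\ov{x_{k+1}}+\cdots+\ov{x_{2k}}\Mod M,\qquad 1\le x_i\le N.$$
Up to a factor $M^{o(1)}$, one expects $N^k+N^{2k}/M$ solutions. Bourgain and Garaev \cite{BG1,BG2} proved the bound $N^k+N^{3k-1}/M$. For $N_1,N_2\ge M^\epsilon$, this gives a power saving in \eqref{eq:integer} unless both lengths are close to numbers of the form $M^{1/2j}$.

Over $\F_q[T]$, such sums enter the work of Sawin and Shusterman \cite{SS1} on twin primes. Bagshaw \cite{Bagshaw} adapted the method of Bourgain and Garaev to this setting, and deduced a level of distribution beyond $1/2$ for irreducible polynomials to arbitrary moduli. In this paper we prove the expected bound for the number of solutions in $\F_q[T]$, for every odd $q$ and every modulus. We then work out its consequences for the problems studied in \cite{Bagshaw}.

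\subsection{General notation}
Throughout, $q$ is a fixed power of an odd prime $p$, and implied constants may depend on $q$. We write $\cO=\F_q[T]$ and $K=\F_q(T)$, and extend $\deg$ to $K$. The modulus $F\in\cO$ is an arbitrary polynomial of degree $r\ge1$, and $\ov x$ is the inverse of $x$ modulo $F$. A sum involving $\ov x$ is always restricted to $(x,F)=1$.

Let $\cV_n$ be the space of polynomials of degree less than $n$, and let $\cM_n$ be the set of monic polynomials of degree $n$. We write $\mu$, $\Lambda$ and $\phi$ for the functions of M\"obius, von Mangoldt and Euler, and $\rad x$ for the product of the monic irreducible divisors of $x$. We put $e_F(x)=\exp(2\pi i\operatorname{Tr}(c)/p)$, where $c$ is the coefficient of $T^{-1}$ in the expansion of $x/F$ at infinity. For $0\le n\le r$ and $\deg b<r$,
\begin{equation}\label{eq:orth}
\sum_{u\in\cV_n}e_F(bu)=\begin{cases}q^n,&\deg b<r-n,\\0,&\text{otherwise.}\end{cases}
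\end{equation}
Finally, $s_+=\max\{s,0\}$, and $q^{o(r)}$ denotes a quantity which is $O_\epsilon(q^{\epsilon r})$ for every $\epsilon>0$.

\section{Results}

\subsection{Bilinear Kloosterman sums}
For complex weights satisfying
\begin{equation}\label{eq:weights}
\|\bm\alpha\|_\infty,\ \|\bm\beta\|_\infty\le q^{o(r)},
\end{equation}
let
$$\cW_{F,a}(m,n;\bm\alpha,\bm\beta)=\sum_{\deg x_1<m}\ \sum_{\deg x_2<n}\alpha_{x_1}\beta_{x_2}e_F(a\,\ov{x_1x_2}).$$
By \cite[Theorem 2.1]{Bagshaw}, this is $O(q^{m+n-\delta r})$ for some $\delta=\delta(\epsilon)>0$ if $(a,F)=1$, $n\ge\epsilon r$ and $m\ge(1/4+\epsilon)r$. Our main result removes the $1/4$ and makes the saving explicit.

\begin{thm}\label{thm:bilinear}
Let $\epsilon>0$, and let $a,F\in\F_q[T]$ be coprime with $\deg F=r$. For $1\le m,n\le r$ and weights as in \eqref{eq:weights},
\begin{equation}\label{eq:main}
\cW_{F,a}(m,n;\bm\alpha,\bm\beta)\ll_\epsilon q^{m+n-m/(2\lceil r/n\rceil)+\epsilon r}\le q^{m+n-mn/(4r)+\epsilon r}.
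\end{equation}
In particular, for $0<\epsilon\le1$ and all $m,n\ge\epsilon r$,
$$\cW_{F,a}(m,n;\bm\alpha,\bm\beta)\ll_\epsilon q^{m+n-\epsilon^2r/5}.$$
\end{thm}

This is the whole range in which a power of $q^r$ can be saved. Indeed, if one of the weights is supported at a single point, the other can be chosen so that the sum has size $q^{\max\{m,n\}-o(r)}$.

The method of \cite{Bagshaw,BG2} gives nothing when $r/2m$ and $r/2n$ are both integers greater than $1$. For example, it gives nothing at $m=n=r/4$, where \eqref{eq:main} saves $q^{r/32-\epsilon r}$. For other small values of $m=n$ it saves $O(n^3/r^2)$ in the exponent, compared with $n^2/4r$ here. Our proof also allows $x_1$ to run over an arbitrary set of $q^m$ invertible residues.

Theorem \ref{thm:bilinear} comes from a bound for the additive energy $E_{F,k}(n)$, which is the number of solutions of
$$\ov{x_1}+\cdots+\ov{x_k}\equiv\ov{x_{k+1}}+\cdots+\ov{x_{2k}}\Mod F,\qquad \deg x_i<n.$$

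\begin{thm}\label{thm:energy}
Let $k\ge1$ and $\epsilon>0$. For every $F\in\F_q[T]$ of degree $r$ and every $1\le n\le r$,
$$E_{F,k}(n)\ll_{k,\epsilon}q^{\epsilon r}\left(q^{kn}+q^{2kn-r}\right).$$
\end{thm}

Up to the factor $q^{\epsilon r}$ this is best possible. The first term counts the diagonal solutions, and the second is forced by the Cauchy--Schwarz inequality. Previously the second term was $q^{(3k-1)n-r}$, by Bagshaw and Kerr \cite{BK}, and $q^{7n/2-r/2}$ for $k=2$; see \cite{BS} and \cite[Lemma 3.14]{Bagshaw}. The optimal bound was known on average over $F$ \cite[Lemma 3.15]{Bagshaw}, by an argument of Fouvry and Shparlinski \cite{FS}.

For square-free $F$, Sawin and Shusterman \cite{SS3} bound individual short Kloosterman sums by $4^rq^{(n+1)/2}$. This has strong consequences for both problems when $q$ is large in terms of $r/n$. Theorems \ref{thm:bilinear} and \ref{thm:energy} need neither hypothesis, and apply for instance over $\F_3$.

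\subsection{Kloosterman sums with the M\"obius function}
Combining Theorem \ref{thm:energy} with Vaughan's identity gives the following.

\begin{thm}\label{thm:mobius}
Let $a,F\in\F_q[T]$ with $\deg F=r$. For every $n\ge1$ and $\epsilon>0$,
$$\sum_{\deg x<n}\mu(x)e_F(a\ov x)\ll_\epsilon q^{\epsilon n}\left(q^{9n/10}+q^{13n/18+r/6}+q^{5n/8+r/4}\right).$$
\end{thm}

This improves the bound $q^{\epsilon n}(q^{15n/16}+q^{2n/3+r/4})$ of \cite[Theorem 2.3]{Bagshaw}, and it is non-trivial for $n>2r/3$ instead of $n>3r/4$. At $n=r$ it saves $q^{r/10}$, which \cite[Theorem 2.4]{Bagshaw} achieves only on average over $F$. We do not extend the range $n>(1/2+\epsilon)r$ in which \cite[Theorem 2.2]{Bagshaw} gives some power saving. For irreducible $F$ and large $q$, shorter sums are treated in \cite[Theorem 1.13]{SS2}.

\subsection{Level of distribution of irreducible polynomials}

\begin{thm}\label{thm:level}
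Fix $1/2\le\omega<1/2+1/30$, and suppose that
$$q>p^2e^2\left(\frac{8-\omega}{8-15\omega}\right)^2.$$
There is $\delta=\delta(q,\omega)>0$ such that, for all coprime $a,F\in\F_q[T]$ with $\deg F=r\le\omega n$,
$$\sum_{\substack{x\in\cM_n\\x\equiv a\Mod F}}\Lambda(x)-\frac{q^n}{\phi(F)}\ll_\omega q^{n-r-\delta n}.$$
\end{thm}

In \cite[Theorems 2.5 and 2.6]{Bagshaw} the level is $1/2+1/62$ for individual moduli and $1/2+1/38$ on average, in both cases under a stronger condition on $q$. For square-free $F$, the theorem of Sawin \cite{Sawin} is stronger than Theorem \ref{thm:level}.

\section{Preliminaries}

We use two standard facts without further comment. A non-zero polynomial of degree $O(r)$ has $q^{o(r)}$ divisors. Also, by Rankin's trick, there are $q^{o(r)}$ polynomials of degree $O(r)$ with a given radical.

\subsection{Sums involving the M\"obius function}
The Riemann hypothesis for curves implies that, for every character $\chi$ modulo $F$,
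\begin{equation}\label{eq:RH}
\sum_{x\in\cM_n}\mu(x)\chi(x)\ll_\epsilon q^{n/2+\epsilon(n+r)}.
\end{equation}
For non-principal $\chi$, see \cite[Lemmas 3.3 and 3.4]{Bagshaw}. For principal $\chi$ the sum is the coefficient of $u^n$ in
\begin{equation}\label{eq:principal}
(1-qu)\prod_{P\mid F}(1-u^{\deg P})^{-1},
\end{equation}
and so it is even $O_\epsilon(q^{\epsilon(n+r)})$.

The next lemma is a case of \cite[Theorem 4.5]{SS1}; see \cite[Lemma 3.7]{Bagshaw}. It is used only for Theorem \ref{thm:level}.

\begin{lem}\label{lem:SS}
Let $\xi>0$ and $0<\beta<1/2$, and suppose that $q>(pe(\xi+2)/\xi)^{2/(1-2\beta)}$. If $(a,F)=1$ and $n\ge(1+\xi)r$, then
$$\sum_{\substack{x\in\cM_n\\x\equiv a\Mod F}}\mu(x)\ll_{\xi,\beta}q^{(n-r)(1-\beta/p)}.$$
\end{lem}

\subsection{The Weil bound for Kloosterman sums}

\begin{lem}\label{lem:weil}
Let $a\in\cO$ and $r_0=r-\deg(a,F)$. For every $n\ge0$,
$$\sum_{x\in\cM_n}e_F(a\ov x)\ll_\epsilon q^{\epsilon r}\left(q^{r_0/2}+q^{n-r_0/2}\right).$$
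\end{lem}

\begin{proof}
M\"obius inversion removes the condition that $x$ be coprime to those primes of $F$ which do not divide $F/(a,F)$. So we may assume that $(a,F)=1$. Complete Kloosterman sums are then $O_\epsilon(q^{r/2+\epsilon r})$ by \cite[Lemma 3.10]{Bagshaw}. If $n\ge r$, our sum consists of $q^{n-r}$ complete sums. If $n<r$, we complete it using \eqref{eq:orth}.
\end{proof}

\subsection{Polynomial congruences}
The following lemma bounds the number of small solutions of a system of congruences in terms of the linearised system.

\begin{lem}\label{lem:tangent}
Fix $C\ge1$ and $\epsilon>0$. Let $N,s\le C$, and let $f_1,\dots,f_s\in\cO[X_1,\dots,X_N]$ have degree at most $C$. Let $\cB=\cV_{n_1}\times\cdots\times\cV_{n_N}$ with $0\le n_i\le Cr$. For $x\in\cB$ put
$$h(x)=\dim_{\F_q}\{u\in\cB:\ df_i(x)u\equiv0\Mod F\text{ for all }i\}.$$
Then, for every integer $h\ge0$,
$$\#\{x\in\cB:\ f_1(x)\equiv\cdots\equiv f_s(x)\equiv0\Mod F,\ h(x)\le h\}\ll_{C,\epsilon}q^{h+\epsilon r}.$$
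\end{lem}

The proof uses an interpolation determinant, as in Bombieri and Pila \cite{BP}, whose entries are monomials in the derivatives of the solutions. It works because, by a logarithmic factor, a typical monomial has larger degree in the derivatives than in the undifferentiated variables. This is the mechanism behind the jet differentials of Green and Griffiths \cite{GG} and Demailly \cite{Demailly}. The idea of interpolating with many derivatives to pass a square-root barrier comes from work on list decoding \cite{BCPZZ}. No result of these papers is needed below.

\begin{proof}
We may assume that $\epsilon\le1$, that $h\le C^2r$, and that the coefficients of the $f_i$ have degree less than $r$. For $u\in K^N$ put $\|u\|=\max_i(\deg u_i-n_i)$, so that $\cB=\{u\in\cO^N:\|u\|<0\}$. Let $M=N+s$ and
$$(y_1,\dots,y_M)=(X_1,\dots,X_N,f_1/F,\dots,f_s/F).$$

\medskip\noindent\textit{Step 1: Splitting into classes.}
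Let $x$ be a solution with $h(x)\le h$. For $\bm m\in\mathbb Z_{\ge0}^M$ let
$$H(\bm m)=\{u\in\cB:\ dy_i(x)u\in T^{m_i}\cO\text{ for all }i\},$$
so that $\dim H(\bm 0)=h(x)$. Suppose that $H(\bm m)\ne0$, and let $u$ be a non-zero element with $\|u\|$ minimal. Then $u/T\notin H(\bm m)$, so $dy_i(x)u\notin T^{m_i+1}\cO$ for some $i$. Increasing this $m_i$ by one lowers the dimension. Hence $H(\bm m)=0$ for some $\bm m$ with $\sum m_i\le h$.

Put $\rho=\lceil\epsilon r\rceil$. We sort the solutions according to $\bm m$ and the residues $a_i$ of $y_i(x)$ modulo $T^{m_i+\rho}$. There are at most $(h+1)^Mq^{h+M\rho}$ classes. As $\epsilon$ is arbitrary, it suffices to show that every class $S$ satisfies
\begin{equation}\label{eq:class}
\#S\ll_{C,\epsilon}q^{\epsilon r}.
\end{equation}

\medskip\noindent\textit{Step 2: Two sets of coordinates for the derivatives.}
Given a class $S$, define a polynomial map $g$ over $K$ by $g_i=(y_i-a_i)/T^{m_i+\rho}$. For $x\in S$ we have $g(x)\in\cO^M$. The lattice
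$$\Gamma_x=\{u\in K^N:\ dg(x)u\in\cO^M\}$$
lies between $FT^{h+\rho}\cO^N$ and $\cO^N$. Each non-zero $u\in\Gamma_x$ has $\|u\|\ge\rho$, since otherwise $u/T^\rho\in H(\bm m)$.

By lattice reduction \cite{Mahler}, $\Gamma_x$ has a basis $u_1,\dots,u_N$ such that
$$\Big\|\sum_lc_lu_l\Big\|=\max_l\,(\deg c_l+\|u_l\|)\qquad(c_l\in K).$$
Here $\rho\le\|u_l\|\le r+h+\rho$. Let $U$ be the matrix with columns $u_l$. The columns of $dg(x)U$ form a basis of a saturated submodule of $\cO^M$, so the maximal minors of this matrix are coprime. By B\'ezout's identity and Cramer's rule, there is a matrix $B$ over $\cO$, with entries of degree $O(r)$, such that $B\,dg(x)U$ is the identity. Let $t$ be the list of all entries of $x$, $U$ and $B$.

Let $\partial_j$ be the Hasse derivatives on $K$, defined by $b(T+Y)=\sum_j(\partial_jb)Y^j$. They preserve $\cO$ and do not increase degrees. The \emph{order} of a product of derivatives is the sum of their indices $j$. For $j\ge1$ define
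$$z_j=U^{-1}\partial_jx,\qquad z_j^*=B\,\partial_j(g(x)).$$
These are vector-valued functions on $S$. Entry by entry, they satisfy
\begin{equation}\label{eq:sizes}
t,\ z_j^*\in\cO,\qquad\deg t\le C_1r,\qquad\deg z_j\le-\epsilon r,
\end{equation}
where $C_1$ depends only on $C$. Leibniz's rule gives $\partial_j(g(x))=dg(x)\partial_jx+R_j$. Each entry of $R_j$ is a linear combination of products of at most $C$ factors $\partial_ix_l$ with $0\le i<j$. These products have order at most $j$, and their coefficients lie in $K$ and depend only on $S$. Thus
\begin{equation}\label{eq:triangular}
z_j^*=z_j+BR_j.
\end{equation}

\medskip\noindent\textit{Step 3: A generic solution.}
Suppose that \eqref{eq:class} fails. Then there are systems and classes $S_1,S_2,\dots$, with the same $N$ and $M$, such that $r_\nu\to\infty$ and $\#S_\nu\ge q^{\epsilon r_\nu}$. Let $\Omega$ be the disjoint union of the $S_\nu$. Call $A\subseteq\Omega$ \emph{small} if $\#(A\cap S_\nu)=o(\#S_\nu)$. The small sets form a proper ideal, so some ultrafilter $\sU$ on $\Omega$ contains none of them.

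Let $\LL$ be the field of functions $\Omega\to K$, two functions being identified if they agree on a set in $\sU$. Let $\KK$ be the subfield given by the functions that are constant on each $S_\nu$. We regard $x,t,z_j,z_j^*$ as tuples in $\LL$. The $\partial_j$ act on $\LL$ and preserve $\KK$. The elements $1,T,\dots,T^{p-1}$ form a basis both of $\KK$ over $\KK^p$ and of $\LL$ over $\LL^p$. Hence $\LL/\KK$ is separable, by Mac Lane's criterion \cite[Chapter VIII, \S4]{Lang}.

We need the following observation.
\begin{quote}
$(*)$ If $b_1,\dots,b_L\in\LL$ are linearly independent over $\KK$ and $A\in\sU$, then $\det(b_i(P_j))\ne0$ for some $\nu$ and some $P_1,\dots,P_L\in A\cap S_\nu$.
\end{quote}
Indeed, otherwise the $b_i$ satisfy a non-trivial $K$-linear relation on each $A\cap S_\nu$. Together these give a non-trivial relation over $\KK$.

\medskip\noindent\textit{Step 4: Transcendence degree.}
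Let $\td(D)$ be the transcendence degree of $\KK(\partial_jx:0\le j<D)$ over $\KK$. Let $Q$ be a power of $p$, and write $x_i=\sum_{l<Q}T^l\xi_{il}$ with $\xi_{il}\in\F_q[T^Q]$. Then $\partial_j\xi_{il}=0$ unless $Q\mid j$, and
\begin{equation}\label{eq:digits}
\partial_{aQ+j}x_i=\sum_{l<Q}\binom ljT^{l-j}\,\partial_{aQ}\xi_{il}\qquad(a\ge0,\ 0\le j<Q).
\end{equation}
For each $a$ this system is unitriangular. In particular, the $\xi_{il}$ generate a field of transcendence degree $\td(Q)$. Choose among them a separating transcendence basis $\Xi$. Each remaining $\xi$ satisfies a polynomial equation $G(\Xi,\xi)=0$ over $\KK$, whose leading coefficient and whose derivative $G_\xi(\Xi,\xi)$ are non-zero in $\LL$.

It follows that, on some $A\in\sU$, the values of $\Xi$ determine $x\in A\cap S_\nu$ up to boundedly many choices. Each $\xi_{il}$ takes at most $q^{Cr_\nu/Q+1}$ values on $S_\nu$. Since $A$ is not small, $\td(Q)\ge\epsilon Q/C$. Therefore
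$$\theta:=\inf_Q\,\td(Q)/Q>0,$$
where the infimum is over the powers of $p$.

Next apply $\partial_j$ to $G(\Xi,\xi)=0$ and solve for $\partial_j\xi$. By induction on $j\ge1$, we find that $\partial_j\xi$ is a $\KK$-linear combination of products $\mathfrak a\mathfrak b$ of the following shape:
\begin{quote}
$(**)$ $\mathfrak a$ is a monomial of degree at most $(1+\deg G)(2j-1)$ in $\Xi$, $\xi$ and $1/G_\xi$, and $\mathfrak b$ is a monomial of order at most $j$ in the elements $\partial_{aQ}\xi'$ with $a\ge1$ and $\xi'\in\Xi$.
\end{quote}
Together with \eqref{eq:digits}, this gives $\td((a+1)Q)-\td(aQ)\le\td(Q)$. Given $\eta>0$, choose $Q$ with $\td(Q)\le(\theta+\eta)Q$. Then, for $D_1\le D_2$,
$$\td(D_2)-\td(D_1)\le(\theta+\eta)(D_2-D_1)+O_Q(1).$$
Taking $D_1=0$ gives $\td(D)\le(\theta+\eta)D+O_Q(1)$. Taking $D_1=D$, and for $D_2$ the power of $p$ in $[D,pD)$, gives $\td(D)\ge(\theta-p\eta)D-O_Q(1)$. Hence
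\begin{equation}\label{eq:td}
\td(D)=\theta D+o(D).
\end{equation}

\medskip\noindent\textit{Step 5: The determinant.}
Let $J\ge1$ be an integer. Consider formal monomials $\fm$ in the entries of $t,z_1,z_2,\dots$, and let $\deg_t\fm$ and $\deg_z\fm$ be their degrees in the two kinds of variables. Define a weight $w(\fm)$ by giving the entries of $t$ and of $z_j$ the weights
$$w_0=\frac1{4C+8}\qquad\text{and}\qquad w_j=j-\frac{\min\{j,J\}}2-\frac14$$
respectively. The function $j-\min\{j,J\}/2$ is superadditive, and increases by at least $1/2$ at each step. So $\sum w_{j_i}\le w_j-1/4$ whenever $1\le j_i<j$ and $\sum j_i\le j$. After substituting $\partial_ix=Uz_i$, each monomial of $BR_j$ therefore has weight at most
\begin{equation}\label{eq:lower}
w_j-1/4+(C+1)w_0<w_j.
\end{equation}

Fix a monomial order refining $w$. Let $\cN$ be the set of monomials whose value in $\LL$ is not a $\KK$-linear combination of the values of smaller monomials. Then $\cN$ is closed under taking divisors. The finite set $\cN_W=\{\fm\in\cN:w(\fm)\le W\}$ is a basis for the span of all monomials of weight at most $W$.

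By \eqref{eq:triangular} and \eqref{eq:lower}, the vector $(\fm(t,z^*))_{\fm\in\cN_W}$ is obtained from $(\fm(t,z))_{\fm\in\cN_W}$ by a unitriangular matrix over $\KK$. This identity holds pointwise on some $A\in\sU$. By $(*)$, there are points $P_i$ in a single set $A\cap S_\nu$ for which
$$\det\big(\fm(t,z^*)(P_i)\big)=\det\big(\fm(t,z)(P_i)\big)\ne0.$$
By \eqref{eq:sizes}, the first determinant lies in $\cO$, while the second has degree at most $r_\nu\sum_\fm(C_1\deg_t\fm-\epsilon\deg_z\fm)$. Thus, for all $J$ and $W$,
\begin{equation}\label{eq:det}
\epsilon\sum_{\fm\in\cN_W}\deg_z\fm\le C_1\sum_{\fm\in\cN_W}\deg_t\fm.
\end{equation}

\medskip\noindent\textit{Step 6: Counting monomials.}
Fix $0<\kappa<1$, put $\tau=\kappa/J$, and let $J\to\infty$. Let $w'$ be the weight obtained from $w$ on replacing $w_j$ by $j$ for all $j\ge1$. Then $w'(\fm)\le w(\fm)+J\deg_z\fm$. Put
$$Z=\sum_{\fm\in\cN}e^{-\tau w(\fm)},\qquad Z'=\sum_{\fm\in\cN}e^{-\tau w'(\fm)},$$
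and give $\fm\in\cN$ the probability $e^{-\tau w(\fm)}/Z$.

Conditionally on all the other exponents, the exponent of an entry of $t$ is a geometric variable, possibly truncated, because $\cN$ is closed under taking divisors. Its mean is at most $1/(\tau w_0)$. Integrating \eqref{eq:det} against $\tau e^{-\tau W}dW$ now shows that $\EE\deg_z\fm\le C_2/\tau$, with $C_2$ depending only on $C$ and $\epsilon$. By Jensen's inequality $Z'/Z\ge\exp(-\kappa\,\EE\deg_z\fm)$, and so
\begin{equation}\label{eq:jensen}
\tau\log Z\le\tau\log Z'+C_2\kappa.
\end{equation}

We estimate both sides in terms of $\ell(v)=-\log(1-e^{-v})$. This function is decreasing, satisfies $\ell(v)\ge\log(1/v)$, and has integral $\pi^2/6$ over $(0,\infty)$.

For $Z'$, fix $Q$. A monomial with $w'(\fm)\le W$ has degree $O(W)$. By \eqref{eq:digits} and $(**)$, it lies in the span of the products $\mathfrak a\mathfrak b$, where $\mathfrak a$ has degree $O_Q(W)$ in a fixed finite set (now including $t$ and the entries of $U^{-1}$) and $\mathfrak b$ has order at most $W$. For any $v>0$, the number of such $\mathfrak b$ is at most
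$$e^{vW}\prod_{a\ge1}(1-e^{-vaQ})^{-\td(Q)}\le\exp\left(vW+\frac{\pi^2\td(Q)}{6vQ}\right).$$
As $\cN$ is linearly independent, the number of $\fm\in\cN$ with $w'(\fm)\le W$ is at most $(W+2)^{O_Q(1)}$ times this. Take $v=(1-\eta)\tau$ and integrate against $\tau e^{-\tau W}dW$. Since $\eta>0$ and $Q$ are arbitrary,
\begin{equation}\label{eq:upperZ}
\limsup_{J\to\infty}\,\tau\log Z'\le\theta\pi^2/6.
\end{equation}

For $Z$, choose successively $k_j$ entries of each $z_j$ that form a transcendence basis of $\KK(t,z_1,\dots,z_j)$ over $\KK(t,z_1,\dots,z_{j-1})$. By \eqref{eq:td}, we have $\sum_{j\le D}k_j=\theta D+o(D)$. The monomials in the chosen entries are linearly independent, so at most $\#\cN_W$ of them have weight at most $W$. Hence $\log Z\ge\sum_jk_j\ell(\tau w_j)$, and partial summation gives
\begin{align*}
\liminf_{J\to\infty}\,\tau\log Z&\ge\theta\int_0^\infty\ell\left(v-\frac{\min\{v,\kappa\}}2\right)dv\\
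&=\frac{\theta\pi^2}6+\theta\int_0^{\kappa/2}\ell(v)\,dv\ge\frac{\theta\pi^2}6+\frac{\theta\kappa}2\log\frac2\kappa.
\end{align*}
With \eqref{eq:jensen} and \eqref{eq:upperZ}, this yields $\theta\log(2/\kappa)\le2C_2$. That is false for small $\kappa$, and so \eqref{eq:class} holds.
\end{proof}

\section{Additive energy of modular inversions}

Lemma \ref{lem:tangent} will reduce Theorem \ref{thm:energy} to a problem about polynomials with a large square factor. For $1\le n<r$ and a residue $c$ coprime to $F$, let
$$\cY(c)=\{y\equiv c\Mod F:\ y=x^2b\text{ for some }x\in\cV_n,\ b\in\cV_{r-n}\}.$$
Its elements have degree less than $r+n$, so $\#\cY(c)\le q^n$.

We parametrise polynomials by their factorisations. Fix $0<\epsilon<1/3$. Write a non-zero $y$ of degree at most $2r$ as
$$y=w\prod_{i\le1/\epsilon,\ p\nmid i}g_i^{\,i},$$
where $g_i$ is the product of the monic irreducibles that divide $y$ exactly $i$ times. Since $p$ is odd, every irreducible factor of $w$ divides it at least three times. Put $d(y)=y/\prod g_i$. The \emph{type} of $y$ is the list of the degrees of $y$, of $\rad w$ and of the $g_i$. There are $r^{O_\epsilon(1)}$ types.

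When $w$ and the type are fixed, $y$ is a polynomial of bounded degree in the variables $g_i-T^{\deg g_i}\in\cV_{\deg g_i}$. Its differential is
$$(u_i)\longmapsto\dot y=y\sum_i\frac{iu_i}{g_i},\qquad u_i\in\cV_{\deg g_i}.$$
This map is injective, by the uniqueness of partial fractions, and
\begin{equation}\label{eq:doty}
d(y)\mid\dot y,\qquad\deg\dot y<\deg y.
\end{equation}

\begin{lem}\label{lem:pointwise}
We have $\#\cY(c)\le q^{n/p+o(r)}$.
\end{lem}

\begin{proof}
Let $y=x^2b\in\cY(c)$. Since $\prod g_i$ divides $xb$, we have $\deg(Fd(y))>\deg y$. Also $(F,d(y))=1$. By \eqref{eq:doty}, the congruence $\dot y\equiv0\Mod F$ therefore forces $\dot y=0$. Lemma \ref{lem:tangent} with $h=0$ shows that each $w$ occurs for at most $q^{o(r)}$ elements of $\cY(c)$.

It remains to count the $w$. Write $w=w_1^pw_2$, where all exponents in $w_2$ exceed $1/\epsilon$. There are at most $q^{2\epsilon r+o(r)}$ choices for $w_2$. For $w_1$, take $\deg c<r$ and write $y=c+Fz$ with $z\in\cV_n$. Expand $cF^{p-1}=\sum_{l<p}T^lc_l^p$ and $z=\sum_{l<p}T^lz_l^p$. Then
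$$yF^{p-1}=\sum_{l<p}T^l(c_l+Fz_l)^p.$$
Such expansions are unique, so $w_1$ divides every $c_l+Fz_l$. One of these is non-zero, and $\deg z_l<n/p$. This leaves $q^{n/p+o(r)}$ choices for $w_1$. The lemma follows since $\epsilon$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:large}
Fix $\kappa>0$, and let $\kappa r\le f\le n$. The number of residues $c$ coprime to $F$ with $\#\cY(c)\ge q^f$ is at most $q^{(1-f/n)r+o(r)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:pointwise}, there are no such $c$ unless $f\le n/3+o(r)$. After replacing $f$ by $\min\{f,n/3\}$ and $\kappa$ by $\kappa/3$, we may assume that
$$\vartheta:=f/n\le1/3.$$
Let $q^\gamma$ be the number of residues in question. We take $\epsilon<\kappa/10$, and $r$ large in terms of $\epsilon$.

We first remove a common factor. For each $c$, choose a monic $D=D_c$ maximising $q^{\epsilon\deg D}\#\{y\in\cY(c):D\mid y\}$, and let $\cY'_c=\{y\in\cO:Dy\in\cY(c)\}$. Then $\#\cY'_c\ge q^{f-2\epsilon r}$. Moreover, any monic $G$ divides a proportion at most $q^{-\epsilon\deg G}$ of $\cY_c'$. So, for any non-zero $A$ of degree at most $2r$, the proportion of $y\in\cY'_c$ with $\deg(y,A)>\epsilon r$ is at most $q^{-\epsilon^2r+o(r)}$.

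Discard the $y$ with $\deg(y,D)>\epsilon r$, and among the others keep those of the most frequent type. The resulting set $\cY''_c$ contains a proportion $r^{-O_\epsilon(1)}$ of $\cY_c'$. Hence, for each fixed $j$, at least half of the tuples $(y_1,\dots,y_j)$ in $\cY''_c$ satisfy
\begin{equation}\label{eq:coprime}
\deg(y_i,y_{i'})\le\epsilon r\qquad(i\ne i').
\end{equation}
At the cost of a factor $q^{o(r)}$ in the number of $c$, we may assume that the type and $\rho=\deg\rad D$ do not depend on $c$. For $y\in\cY_c''$ write
$$\deg y=r+\nu,\qquad\deg d(y)=\lambda,\qquad\deg\rad w=\eta.$$

These parameters satisfy
\begin{equation}\label{eq:constraints}
\nu\ge f-2\epsilon r-o(r),\qquad\nu+\rho\le n,\qquad\lambda\ge\nu+2\eta+\rho-\epsilon r.
\end{equation}
The first inequality holds because the elements of $\cY_c''$ are congruent modulo $F$, and the second because $\deg(Dy)<r+n$. For the third, write $Dy=x^2b$. Then $xb$, which has degree less than $r$, is divisible by three pairwise coprime polynomials: $\prod g_i$, $(\rad w)^2$, and the product of the primes dividing $D$ but not $y$. In particular, $\nu>0$ and $\lambda\ge\kappa r/2$.

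Now fix $w_1,\dots,w_j$. We apply Lemma \ref{lem:tangent} to the system
$$y_1\equiv\cdots\equiv y_j\Mod F,$$
counting the solutions that satisfy \eqref{eq:coprime}. A solution of the linearised system is determined by $(\dot y_1,\dots,\dot y_j)$, and we map it to $((\dot y_i-\dot y_1)/F)_{i\ge2}\in\cV_\nu^{j-1}$. On the kernel of this map the $\dot y_i$ are all equal. By \eqref{eq:doty}, they are then divisible by the least common multiple of the $d(y_i)$, which has degree at least $j\lambda-j^2\epsilon r$. Thus the solution space of the linearised system has dimension at most
$$(j-1)\nu+(r+\nu-j\lambda)_++j^2\epsilon r.$$
There are at most $q^{\rho+j\eta+o(r)}$ choices for $D,w_1,\dots,w_j$, and $c\equiv Dy_1\Mod F$. On the other hand, we have found at least $q^{\gamma+j(f-2\epsilon r)-o(r)}$ tuples $(D,y_1,\dots,y_j)$. Writing $\sigma=\nu+\eta-f$, we conclude that
\begin{equation}\label{eq:gamma}
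\gamma\le\rho-\nu+j\sigma+(r+\nu-j\lambda)_++O(j^2\epsilon r).
\end{equation}

Write $r+\nu=j_0\lambda+v$ with $0\le v<\lambda$, so that $1\le j_0\le4/\kappa$. Take the average of \eqref{eq:gamma} for $j=j_0$ and $j=j_0+1$, with weights $1-\vartheta$ and $\vartheta$. This gives
\begin{align*}
\gamma&\le\rho-\nu+j_0\sigma+(1-\vartheta)v+\vartheta\sigma+O_\kappa(\epsilon r)\\
&=(1-\vartheta)r+\rho+\vartheta(\eta-f)-j_0\big((1-\vartheta)\lambda-\sigma\big)+O_\kappa(\epsilon r).
\end{align*}
By \eqref{eq:constraints}, and since $f=\vartheta n$ and $\vartheta\le1/3$,
$$(1-\vartheta)\lambda-\sigma\ge\rho+(1-2\vartheta)\eta+\vartheta(n-\nu-\rho)-\epsilon r\ge\rho+\vartheta\eta-\epsilon r.$$
Hence $\gamma\le(1-\vartheta)r+O_\kappa(\epsilon r)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:moment}
For each fixed $k\ge1$,
$$\sum_{\substack{c\Mod F\\(c,F)=1}}(\#\cY(c))^k\le q^{o(r)}(q^r+q^{kn}).$$
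\end{lem}

\begin{proof}
Let $\kappa>0$ be arbitrary. The $c$ with $\#\cY(c)<q^{\kappa r+1}$ contribute $O_k(q^{r+k\kappa r})$. For an integer $f\in[\kappa r,n]$, Lemma \ref{lem:large} shows that those with $q^f\le\#\cY(c)<q^{f+1}$ contribute at most $q^{(1-f/n)r+(f/n)kn+o(r)}$. Apart from the $o(r)$, this exponent is a convex combination of $r$ and $kn$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}
For $x\in\cV_n^k$ with coordinates coprime to $F$, let $h(x)$ be the dimension of the space of $u\in\cV_n^k$ such that
$$u_1\ov{x_1}^{\,2}+\cdots+u_k\ov{x_k}^{\,2}\equiv0\Mod F.$$
Let $I_h(b)$ be the number of $x$ with $h(x)=h$ and $\sum\ov{x_i}\equiv b\Mod F$. Such $x$ are zeros modulo $F$ of the polynomial
$$\sum_i\prod_{l\ne i}X_l-b\prod_lX_l,$$
whose differential at $x$ is congruent to $u\mapsto-x_1\cdots x_k\sum u_i\ov{x_i}^{\,2}$. So $I_h(b)\le q^{h+o(r)}$ by Lemma \ref{lem:tangent}. The Cauchy--Schwarz inequality gives
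$$E_{F,k}(n)\le(kn+1)\sum_{b\Mod F}\ \sum_{h=0}^{kn}I_h(b)^2\le q^{o(r)}\sum_xq^{h(x)}.$$

The last sum counts pairs $(x,u)$. Detecting the congruence by additive characters and using \eqref{eq:orth}, we obtain
$$\sum_xq^{h(x)}=q^{kn-r}\sum_{c\Mod F}N(c)^k,$$
where $N(c)$ counts the $x\in\cV_n$, coprime to $F$, for which $c\ov x^{\,2}$ is congruent to an element of $\cV_{r-n}$. The term $c=0$ contributes at most $q^{2kn-r}$.

If $c\ne0$, put $F_0=F/(c,F)$, $c_0=c/(c,F)$ and $r_0=\deg F_0$. Each $x$ counted by $N(c)$ satisfies $x^2b\equiv c_0\Mod{F_0}$ for some non-zero $b$ of degree less than $r_0-n$. So $N(c)=0$ unless $r_0>n$. In that case $N(c)\le q^{o(r)}\#\cY(c_0)$, where $\cY$ is formed with the modulus $F_0$. Applying Lemma \ref{lem:moment} to each divisor $F_0$ of $F$, we get
$$\sum_{c\ne0}N(c)^k\le q^{o(r)}(q^r+q^{kn}).$$
The theorem follows. \qed

\section{Bilinear Kloosterman sums}

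The passage from energies to bilinear sums is the usual one; compare \cite{Garaev} and \cite[Lemma 4.2]{Bagshaw}.

\begin{lem}\label{lem:holder}
Let $k\ge1$ be fixed, let $1\le n\le r$, and let $\|\bm\beta\|_\infty\le q^{o(r)}$. For every non-negative function $A$ on the residues modulo $F$,
$$\sum_{c\Mod F}A(c)\Big|\sum_{\deg x<n}\beta_xe_F(c\ov x)\Big|\le\|A\|_1^{1-1/k}\|A\|_2^{1/k}\,q^{n+o(r)}(1+q^{r-kn})^{1/2k}.$$
\end{lem}

\begin{proof}
Let $S(c)$ be the inner sum. By H\"older's inequality, the left-hand side is at most $\|A\|_1^{1-1/k}\|A\|_2^{1/k}\|S\|_{2k}$. By orthogonality, $\|S\|_{2k}^{2k}\le q^{r+o(r)}E_{F,k}(n)$. Now apply Theorem \ref{thm:energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bilinear}}
Let $m,n\le r$. The residues $a\ov{x_1}$ with $\deg x_1<m$ are distinct. Taking for $A$ their indicator function, we find for each fixed $k$ that
\begin{equation}\label{eq:generalk}
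|\cW_{F,a}(m,n;\bm\alpha,\bm\beta)|\le q^{m+n+o(r)}\left(q^{-m}+q^{r-m-kn}\right)^{1/2k}.
\end{equation}
If $n<\epsilon r$, then \eqref{eq:main} follows from the trivial bound. Otherwise $k=\lceil r/n\rceil\le2r/n$ is bounded in terms of $\epsilon$, and \eqref{eq:generalk} gives \eqref{eq:main}.

For the last assertion, split any range longer than $r$ into complete systems of residues. This reduces it to the case $\epsilon r\le m,n\le r$, which follows from \eqref{eq:main} with $\epsilon^2/20$ in place of $\epsilon$. \qed

\section{Applications}

Both remaining theorems use the following form of Vaughan's identity.

\begin{lem}\label{lem:vaughan}
Let $0<U\le n/3$. For any function $\Psi$, the sum $\sum_{x\in\cM_n}\mu(x)\Psi(x)$ is a sum of $O(n)$ expressions
$$\sum_{x_1\in\cM_t}\ \sum_{x_2\in\cM_{n-t}}\alpha_{x_1}\beta_{x_2}\Psi(x_1x_2),$$
with weights of size $q^{o(n)}$ that do not depend on $\Psi$. In each of them, either $t\le U$ and $\beta_{x_2}=1$ (Type I), or $U\le t\le n/2$ (Type II).
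\end{lem}

\begin{proof}
As in \cite[Proposition 13.5]{IK}, for $x\in\cM_n$ we have
$$\mu(x)=-\sum_{\substack{bc\mid x\\\deg b,\deg c\le U}}\mu(b)\mu(c)+\sum_{\substack{bc\mid x\\\deg b,\deg c>U}}\mu(b)\mu(c),$$
with $b,c$ monic. Put $x_1=bc$ in the first sum and $x_1=b$ in the second, and fix $\deg x_1$. Apart from the Type I terms, we have $U\le\deg x_1\le n-U$. It remains to interchange $x_1$ and $x_2$ where necessary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mobius}}
The choice of parameters follows the averaged arguments of Irving \cite{Irving} and \cite[Theorem 2.4]{Bagshaw}. Since $a$ is arbitrary and the bound increases with $n$, it is enough to treat the sum over $\cM_n$. We may assume that $n>2r/3$, as the bound is otherwise trivial.

Let $F_0=F/(a,F)$ and $r_0=\deg F_0$. On polynomials coprime to $F$, the function $e_F(a\ov x)$ is a linear combination of multiplicative characters modulo $F_0$. By Parseval's identity, the absolute values of the coefficients add up to at most $q^{r_0/2}$. So \eqref{eq:RH} gives the bound $q^{(n+r_0)/2+o(n)}$, which suffices if $r_0\le4n/5$.

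Suppose that $r_0>4n/5$. Apply Lemma \ref{lem:vaughan} with
$$U=\min\{n/3,\ 5n/8-r/4\}>n/4.$$
We omit factors $q^{o(n)}$. By Lemma \ref{lem:weil}, a Type I sum is at most
$$q^{U+r/2}+q^{n-r_0/2}\le q^{5n/8+r/4}+q^{3n/5}.$$
In a Type II sum both degrees are less than $r_0$, so \eqref{eq:generalk} applies with the modulus $F_0$.

\textit{Case 1:} $2n/5\le t\le n/2$. With $k=2$, the sum is at most
$$q^n(q^{-t}+q^{r-2n+t})^{1/4}\le q^{9n/10}+q^{5n/8+r/4}.$$

\textit{Case 2:} $U\le t\le2n/5$. We interchange the variables and take $k=3$. The sum is at most
$$q^n(q^{t-n}+q^{r-n-2t})^{1/6}\le q^{9n/10}+q^{13n/18+r/6}+q^{5n/8+r/4}.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:level}}
We follow the scheme of \cite[Section 5]{SS1}, but we also make use of the average over the frequency $h$ below. By hypothesis, we can choose
$$0<\xi<\frac{8-15\omega}{7\omega}\le\frac17$$
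and $\beta>0$ for which Lemma \ref{lem:SS} applies. Put $d=n-r$ and $L=(1+\xi)r$. Then $d\ge7L/8+\delta_0r$ for some $\delta_0=\delta_0(q,\omega)>0$.

Since $\Lambda(y)=-\sum_{x\mid y}\mu(x)\deg x$, the sum in the theorem equals $-\sum_{l\le n}lS_l$, where
$$S_l=\sum_{\substack{x\in\cM_l\\(x,F)=1}}\mu(x)\,\#\{y\in\cM_{n-l}:xy\equiv a\Mod F\}.$$
For $l\le d$ the inner count is $q^{d-l}$. Differentiating \eqref{eq:principal} at $u=1/q$, we see that these terms contribute $q^n/\phi(F)+O_\epsilon(q^{\epsilon n})$. For $l>\max\{d,L\}$, we fix $y$ and apply Lemma \ref{lem:SS}. This gives $S_l\ll q^{d-(l-r)\beta/p}$, where $l-r\ge\xi n/3$.

It remains to prove that $S_l\ll q^{d-\delta r}$ for $d<l\le L$, a range which is empty unless $n\le3r$. Put $H=l-d$, so that
\begin{equation}\label{eq:H}
H\le l/8-\delta_0r,\qquad H\le r/7.
\end{equation}
By \eqref{eq:orth},
$$|S_l|\le q^{-H}\sum_{h\in\cV_H}\Big|\sum_{x\in\cM_l}\mu(x)e_F(ah\ov x)\Big|.$$
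The term $h=0$ is $q^{o(r)}$. To the others we apply Lemma \ref{lem:vaughan} with $U=l/3$. Since $\deg(ah,F)\le H$, Lemma \ref{lem:weil} bounds each Type I sum by
$$q^{o(r)}\left(q^{l/3+r/2}+q^{l-(r-H)/2}\right)\le q^{d-r/24+o(r)}.$$

In a Type II sum, let $m$ be the degree of one of the two variables. Let $A(c)$ count the pairs $(h,x)$ with $0\ne h\in\cV_H$, $x\in\cM_m$ and $ah\ov x\equiv c\Mod F$. Then $\|A\|_1\le q^{H+m}$. Counting the solutions of $hx'\equiv h'x\Mod F$ with the divisor bound gives
$$\|A\|_2^2\le q^{H+m+o(r)}(1+q^{H+m-r}).$$
By Lemma \ref{lem:holder}, the contribution of this sum to $S_l$ is at most
$$q^{d+H+o(r)}\Big((q^{-H-m}+q^{-r})(1+q^{r-k(l-m)})\Big)^{1/2k}.$$
So it suffices to choose $m\in\{t,l-t\}$ and $k$ such that each of
\begin{gather*}
m-(2k-1)H,\qquad r-2kH,\\
m+k(l-m)-r-(2k-1)H,\qquad k(l-m)-2kH
\end{gather*}
is at least a positive constant times $r$. We check this using \eqref{eq:H} and $7L/8\le d<l\le L$.

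\textit{Case 1:} $3l/8\le t\le l/2$. Take $m=t$ and $k=2$. The four quantities are at least
$$3\delta_0r,\qquad3r/7,\qquad3d-r-3l/2\ge L/8,\qquad l/2.$$

\textit{Case 2:} $l/3\le t\le3l/8$. Take $m=l-t$ and $k=3$. The four quantities are at least
$$5\delta_0r,\qquad r/7,\qquad5d-r-10l/3\ge L/24,\qquad l/4.$$
This proves the theorem. \qed

\end{document}
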